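\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{mydef}{Definition}
\newtheorem{mythm}{Theorem}
\newtheorem{mypro}{Proposition}
\newtheorem{mylem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\mbbS}{\mathbb{S}}
\newcommand{\mbbC}{\mathbb{C}}
\newcommand{\mbbZ}{\mathbb{Z}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Dimension Reduction for Torus Links]{Dimension Reduction for Motion Groups of Torus Links via Product Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $(3+1)$-dimensional Dijkgraaf-Witten (DW) theory of a finite group $G$ yields representations of the motion groups of links in $\mbbS^3$. Qiu and Wang showed that for a torus link labeled by a pure flux, the representation is a direct sum of braid group representations from the $(2+1)$-DW theories of centralizers in $G$. We give a short proof that treats all torus links at once and needs neither generators of the motion group nor formulas for their action. It rests on coordinates in which the link is the product of a finite set and a circle.
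\end{abstract}

\maketitle

\section{Introduction}

A link can travel through the three sphere and return to its starting position. Such journeys form its motion group, which plays the same role for loop excitations in space as the braid group does for anyons in the plane. An extended $(3+1)$-dimensional topological quantum field theory (TQFT) represents this group, and one would like to know when the representation can be assembled from $(2+1)$-dimensional ones.

Qiu and Wang answered this question for torus links labeled by pure fluxes in Dijkgraaf-Witten (DW) theory. Their main theorem \cite[Thm.~2]{QW} splits the representation into DW spaces of a punctured $2$-complex $K_{u,v}$, and on each of these the motion group has the same image as the braid group of a cylinder. Their proof has four steps. It retracts the link complement onto a complex made of tori and a cylinder, takes generators of the motion group from Goldsmith's presentation \cite[Thm.~8.7]{Go}, computes the action of each generator on the link group, and matches two bases with the help of chosen conjugating elements. The steps are carried out for links of type $(3,2)$, and the general case is said to be similar. Goldsmith's presentation in turn depends on her theory of links with generalized axes.

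In this paper we prove the theorem, including the equality of images, for all coprime $p,q\geq 1$ (Thm.~\ref{main}). Away from two circles, $\mbbS^3$ is the product of an annulus and a circle. The link is a finite set times the circle, and $K_{u,v}$ is the closure of a horizontal slice. The decomposition is restriction to this slice, which commutes with braids by construction. An arbitrary motion is handled through its effect on the link group, using linking numbers and one argument about arcs in a disk. Goldsmith's theorem is not used, nor is any result on diffeomorphism groups of $3$-manifolds.

The ingredients have the following sources. The complex $K_{u,v}$ and the passage to centralizers are from \cite{QW}; for products, dimension reduction of extended DW theories is proved in \cite{MW}. Our coordinates trivialize a Seifert fibration of $\mbbS^3$ \cite{Se} off its two core circles. Braids in the base of this fibration are used by Havens and Koytcheff \cite{HK} to describe spaces of Seifert fibered links. Torus link groups and their representation varieties are studied by other methods in \cite{AK,AC}. The torsion argument in Lemma~\ref{motion} goes back to Schreier \cite{Sc}. Lemma~\ref{arcs} is a version for free products of Artin's characterization of braid automorphisms \cite{Ar}, and its proof borrows the method of Stallings \cite{St}. Prop.~\ref{braid} can also be deduced from \cite{Go}. What we contribute is the shorter route.

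The paper is arranged in three further sections. Sec.~\ref{links} introduces the coordinates and records what a motion must preserve. Sec.~\ref{DW} recalls the DW vector spaces and decomposes the representation. Sec.~\ref{reduction} shows that every motion acts as a braid and ends with the theorem.

\subsection{Notations}\label{notation}

The following data are fixed once and for all.

1. The integers $n,p,q,u,v$ are positive and $pv-qu=1$. Such $u,v$ exist for all coprime $p,q\geq1$.

2. The sphere $\mbbS^3$ is glued from $\mbbC\times\mbbS^1$ and $\mbbS^1\times\mbbC$ by identifying $(rs,t)$ with $(s,t/r)$ for $r>0$ and $s,t\in\mbbS^1$. The cores are $x'=\{0\}\times\mbbS^1$ and $y'=\mbbS^1\times\{0\}$. Points are written in the first chart.

3. The torus link $L=TL_{(p,q)^n}$ has components $L_j=\{(t^q/j,t^p)\mid t\in\mbbS^1\}$, $1\leq j\leq n$, oriented by $t$.

4. With $\omega=e^{-\pi i/p}$, the $2$-complex of \cite{QW} is
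$$K=K_{u,v}=\{(r\omega s^v,s^u)\mid r>0,\ s\in\mbbS^1\}\cup x'\cup y'.$$

5. A motion of an oriented submanifold $N\subset M$ is a compactly supported smooth isotopy $\phi_\tau$ of $M$ with $\phi_0=\mathrm{id}$ whose \emph{end} $\phi_1$ preserves $N$ and its orientation. Modulo homotopy and motions preserving $N$ at all times, motions form the group $\mcM(N\subset M)$. For a finite subset $P$ of a surface $A$, this is the braid group $\mcB(A;P)$.

6. $G$ is a finite group, $g,h\in G$ commute, and $C=C_G(h)$ is the centralizer of $h$. Conjugacy in a group $H$ is written $\sim_H$, or $\sim$ if $H$ is clear.

\section{Torus Links, Product Coordinates, and Motions}\label{links}

\subsection{Product coordinates}

Let $A=\mbbC\setminus\{0\}$. Since $pv-qu=1$, the map
$$A\times\mbbS^1\longrightarrow\mbbS^3\setminus(x'\cup y'),\qquad (rs,t)\longmapsto(r\omega s^vt^q,\ s^ut^p)$$
is a diffeomorphism. We use it to identify the two spaces and to orient $\mbbS^3$. The circles $\{z\}\times\mbbS^1$ are the orbits of the action $t\cdot(z_1,z_2)=(t^qz_1,t^pz_2)$, and each $L_j$ is such an orbit. Hence there is a set $P=\{b_1,\dots,b_n\}\subset A$ with
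$$L=P\times\mbbS^1,\qquad K=(A\times\{1\})\cup x'\cup y'.$$
We identify $A$ with $A\times\{1\}$ and put $\Sigma=A\setminus P$.

A compactly supported diffeomorphism $\beta$ of $A$ gives a diffeomorphism $\hat\beta$ of $\mbbS^3$, equal to $\beta\times\mathrm{id}$ on $A\times\mbbS^1$ and to the identity near $x'\cup y'$. It preserves $K$. Applying this at each time of a motion defines a homomorphism
\begin{equation}\label{lift}
\mcB(A;P)\longrightarrow\mcM(L\subset\mbbS^3).
\end{equation}

\subsection{Fundamental groups}

\begin{mydef}
Let $D$ be an oriented closed disk with base point $o\in\partial D$, and let $Q$ be a set of $N$ interior points. Suppose that $N$ arcs in $D\setminus Q$ cut off disjoint disks $D_1,\dots,D_N$ that avoid $o$, occur in this order along $\partial D$, and contain one point of $Q$ each. The loops $\partial D_j$, joined to $o$ through the remaining piece of $D$, are called a \emph{standard basis}. They generate $\pi_1(D\setminus Q,o)$ freely and their product is $\partial D$.
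\end{mydef}

Take for $D$ the complement in $\mbbC\cup\{\infty\}$ of a small open disk about $b_n$, and let $Q=\{0,\infty,b_1,\dots,b_{n-1}\}$. Then $\pi_1(D\setminus Q)=\pi_1(\Sigma)$. Fix a standard basis $c_1,\dots,c_{n+1}$ encircling the points of $Q$ in the order listed. Put $m_i=c_{i+2}$ for $i<n$ and $m_n=(\partial D)^{-1}$, so that
\begin{equation}\label{product}
c_1c_2m_1\cdots m_n=1.
\end{equation}
Let $f$ be the loop $\{o\}\times\mbbS^1$. The pair $(m_i,f)$ is a meridian and a longitude of $L_i$.\footnote{This is the longitude used in \cite[Sec.~4.3]{QW}. If the label $h$ refers to the zero-framed longitude instead, replace $h$ by $hg^{pq}$ below.} Let $x,y$ be the loops $x',y'$, joined to $o$ through $D_1,D_2$ respectively. Write
$$\Pi=\pi_1(\mbbS^3\setminus L,o),\qquad \Pi_K=\pi_1(K\setminus P,o).$$

\begin{mylem}\label{groups}
The group $\Pi_K$ is free on $x,y,m_1,\dots,m_{n-1}$, and in it $c_1=x^u$ and $c_2=y^{-v}$. Inclusion identifies $\Pi$ with the quotient of $\Pi_K$ in which $x^p=y^q$ and this element is central. In $\Pi$ this element is $f$.
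\end{mylem}

\begin{proof}
Apply van Kampen's theorem to
$$K\setminus P=\Sigma\cup x'\cup y',\qquad \mbbS^3\setminus L=(\Sigma\times\mbbS^1)\cup x'\cup y'.$$
In both spaces, for small $\epsilon$, the neighborhoods $r<\epsilon$ and $r>1/\epsilon$ deformation retract radially onto $x'$ and $y'$. The retractions are $(rs,t)\mapsto s^ut^p$ and $(rs,t)\mapsto\omega s^vt^q$. Thus $\Pi_K$ arises from $\pi_1(\Sigma)$ by adding generators $x,y$ and the relations $c_1=x^u$, $c_2=y^{-v}$. Likewise $\Pi$ arises from $\pi_1(\Sigma)\times\langle f\rangle$ by adding $x,y$, the same two relations, and $f=x^p=y^q$.
\end{proof}

In particular
\begin{equation}\label{free}
\Gamma:=\Pi/\langle f\rangle=\langle x\mid x^p\rangle*\langle y\mid y^q\rangle*\langle m_1\rangle*\cdots*\langle m_{n-1}\rangle.
\end{equation}
Let $\lk:\Pi\to\mbbZ$ be the linking number with $L$, so $\lk(m_i)=1$. Relation \eqref{product} gives $(u/p-v/q)\lk(f)+n=0$, that is, $\lk(f)=npq$. Therefore $\lk$ is nonzero on $f$, $x$ and $y$.

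\subsection{What a motion preserves}

The end $\phi$ of a motion of $L$ induces an automorphism $\alpha$ of $\Pi$, defined up to inner automorphisms.

\begin{mylem}\label{motion}
We have $\lk\circ\alpha=\lk$, $\alpha(f)=f$, $\alpha(x)\sim x$ and $\alpha(y)\sim y$. If $\phi(L_i)=L_j$, then $\alpha(m_i)\sim m_j$.
\end{mylem}

\begin{proof}
As $\phi$ preserves the orientations of $\mbbS^3$ and $L$, it preserves $\lk$, and it carries an oriented meridian and longitude of $L_i$ to an oriented meridian and longitude of $L_j$. So $(\alpha(m_i),\alpha(f))$ is conjugate to $(m_j,fm_j^k)$ for some $k$. Applying $\lk$ gives $k=0$. Since $f$ is central, $\alpha(f)=f$.

It follows that the image of $\alpha(x)$ in $\Gamma$ has order dividing $p$. An element of finite order in a free product is conjugate into a factor \cite[Ch.~IV, Thm.~1.6]{LS}. Since $\gcd(p,q)=1$, we can take the first factor of \eqref{free}, whose preimage in $\Pi$ is $\langle x\rangle$. Thus $\alpha(x)\sim x^k$ for some $k$, and applying $\lk$ gives $k=1$. The argument for $y$ is the same.
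\end{proof}

\section{Dijkgraaf-Witten Theory with Pure Fluxes}\label{DW}

\subsection{Vector spaces and actions}

We use the definitions of \cite[Secs.~3.3, 3.4, 4.3]{QW}. With pure flux labels, a DW space has as basis the conjugacy classes of homomorphisms from the fundamental group to the gauge group that restrict to the prescribed class on each boundary component. The two cases we need are these.

\begin{mydef}
The space $V_G(\mbbS^3\setminus L;(g,h))$ has as basis
$$\{\rho:\Pi\to G\mid(\rho(m_i),\rho(f))\sim_G(g,h),\ 1\leq i\leq n\}/G.$$
For a finite group $H$ and $g_1,\dots,g_n,\xi,\eta\in H$, the space $V_H(K\setminus P;(g_i,\xi,\eta))$ has as basis
$$\{\rho:\Pi_K\to H\mid\rho(m_i)\sim_Hg_i\ (1\leq i\leq n),\ \rho(x)\sim_H\xi,\ \rho(y)\sim_H\eta\}/H.$$
\end{mydef}

A motion acts on the first space by $[\rho]\mapsto[\rho\alpha^{-1}]$; this is the $(3+1)$-DW representation. The end of a braid, extended by the identity on $x'\cup y'$, is a homeomorphism of $K\setminus P$. When the $g_i$ are all conjugate in $H$, it acts on the second space by the same rule; this is the $(2+1)$-DW representation of $\mcB(A;P)$.

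\subsection{Restriction to the slice}

\begin{mypro}\label{split}
Restriction from $\mbbS^3\setminus L$ to $K\setminus P$ gives an isomorphism
\begin{equation}\label{sum}
V_G(\mbbS^3\setminus L;(g,h))\cong\bigoplus_{[\xi],[\eta]}V_C(K\setminus P;(g,\xi,\eta)),
\end{equation}
where $[\xi]$ and $[\eta]$ run over the conjugacy classes of $C$ with $\xi^p=h$ and $\eta^q=h$. It commutes with $\mcB(A;P)$, acting on the left side through \eqref{lift}. Each summand is invariant under all of $\mcM(L\subset\mbbS^3)$.
\end{mypro}

\begin{proof}
Every basis vector on the left has a representative $\rho$ with $\rho(f)=h$, unique up to conjugation by $C$. As $f$ is central, $\rho$ takes values in $C$, and its boundary conditions read $\rho(m_i)\sim_Cg$.

Since $h$ is central in $C$, Lemma~\ref{groups} identifies the homomorphisms $\Pi\to C$ sending $f$ to $h$ with the homomorphisms $\rho:\Pi_K\to C$ such that $\rho(x)^p=\rho(y)^q=h$. This condition depends only on the classes of $\rho(x)$ and $\rho(y)$ in $C$. Sorting by these two classes gives \eqref{sum}.

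Restriction commutes with a braid $\beta$ because $\hat\beta$ restricts on $K\setminus P$ to the homeomorphism that defines the action there. For an arbitrary motion, Lemma~\ref{motion} shows that $\rho\alpha^{-1}$ again sends $f$ to $h$, and sends $x,y$ to $C$-conjugates of $\rho(x),\rho(y)$. So it lies in the same summand as $\rho$.
\end{proof}

\section{Dimension Reduction for the Motion Groups of Torus Links}\label{reduction}

The representation is now decomposed, and we know how braids act on each summand. It remains to see that other motions produce no further operators.

\subsection{Arcs in a punctured disk}

\begin{mylem}\label{arcs}
Let $Q$ be a set of $N$ interior points of a disk $D$, and let
$$\theta:\pi_1(D\setminus Q,o)\longrightarrow\Gamma_1*\cdots*\Gamma_N$$
be a homomorphism that sends a small loop about each point of $Q$ into a conjugate of some factor. Suppose $\theta(\partial D)=\gamma_1\cdots\gamma_N$ with $1\neq\gamma_j\in\Gamma_j$. Then there is a standard basis $d_1,\dots,d_N$ with $\theta(d_j)=\gamma_j$ for all $j$.
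\end{mylem}

\begin{proof}
Let $T$ be a star with $N$ edges, based at its center, and let $z_j$ be the midpoint of the $j$-th edge. To the free end of this edge attach a connected complex $X_j$ with fundamental group $\Gamma_j$. The resulting space $X$ has fundamental group $\Gamma_1*\cdots*\Gamma_N$.

Remove from $D$ small open disks about the points of $Q$, and realize $\theta$ by a based map $F$ from the remaining surface to $X$. By the hypotheses and homotopy extension, we may assume two things. Each inner boundary circle maps into some $X_j$. The circle $\partial D$ runs, for $j=1,\dots,N$ in turn, out along the $j$-th edge, around $\gamma_j$ in $X_j$, and back.

Make $F$ transverse to the points $z_j$, keeping it fixed on the boundary. Then $F^{-1}(z_j)$ is a compact $1$-manifold with exactly two boundary points, so it contains an arc joining them. These $N$ arcs are disjoint, and their endpoints occur along $\partial D$ in the order $1,1,2,2,\dots,N,N$. Hence they cut off disjoint disks $D_1,\dots,D_N$ avoiding $o$. Let $R$ be the remaining piece of $D$.

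As $F$ is constant on each arc, it maps $\partial R$ into the tree $T$. So the loop $d_j=\partial D_j$, joined to $o$ along $\partial R$, satisfies $\theta(d_j)=\gamma_j$. Since $\gamma_j\neq1$, the disk $D_j$ contains a point of $Q$. There are $N$ disks and $N$ points, so each disk contains exactly one, and the $d_j$ form a standard basis.
\end{proof}

\subsection{Motions act as braids}

We need two elementary facts about surfaces.
\begin{enumerate}
\item[(a)] Any two standard bases are related by a diffeomorphism of $(D,Q)$ that is the identity near $\partial D$. Indeed, after sliding their endpoints to agree, both arc systems cut $D$ into a disk and $N$ once-punctured disks, and one matches the pieces; see \cite[Sec.~1.3]{FM}.
\item[(b)] A compactly supported diffeomorphism of the open annulus is isotopic, with compact support, to a power of the Dehn twist about its core \cite[Prop.~2.4]{FM}.
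\end{enumerate}

\begin{mypro}\label{braid}
Every motion of $L$ induces the same outer automorphism of $\Pi$ as some element of $\mcB(A;P)$.
\end{mypro}

\begin{proof}
Braids realize all permutations of $P$, so after composing with a braid we may assume that the motion returns $L_n$ to itself. By Lemma~\ref{motion} we can then choose $\alpha$ with $\alpha(m_n)=m_n$, and $\alpha$ descends to an automorphism $\bar\alpha$ of $\Gamma$. Let $\lambda:\pi_1(D\setminus Q)\to\Gamma$ be the natural map. As $\gcd(u,p)=\gcd(v,q)=1$, the element $\gamma_j=\lambda(c_j)$ generates the $j$-th factor of \eqref{free}. In particular $\lambda$ is onto.

Suppose first that $p,q\geq2$, so that all $\gamma_j\neq1$. By Lemma~\ref{motion} and $\partial D=m_n^{-1}$, the map $\theta=\bar\alpha\lambda$ satisfies the hypotheses of Lemma~\ref{arcs}. Let $d_j$ be the resulting basis. By (a) there is a diffeomorphism $\beta$ of $(D,Q)$, the identity near $\partial D$, with $\beta_*(c_j)=d_j$. Then
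\begin{equation}\label{undo}
\bar\alpha\lambda\beta_*=\lambda.
\end{equation}
Both $\lambda$ and $\bar\alpha\lambda$ send loops about $0$, about $\infty$ and about the other points of $Q$ to elements of order $p$, of order $q$ and of infinite order respectively. These orders are distinct, so $\beta$ fixes $0$ and $\infty$.

If $p=1$, then $\lambda(c_1)=1$, so $\lambda$ factors through the surface with $0$ filled in. In that case omit $0$ from $Q$, omit $c_1$ and the trivial factor, and argue as above. Do the same with $\infty$ if $q=1$. Then isotope $\beta$, relative to the remaining punctures and a collar of $\partial D$, so that it fixes the omitted points. Equation \eqref{undo} still holds.

Extend $\beta$ by the identity to $\mbbC\cup\{\infty\}$, and isotope it near $0$ and $\infty$ to be the identity there. By (b), after composition with a power of the Dehn twist about a small circle around $0$, it is isotopic to the identity with compact support in $A$. In other words, it is the end of a braid. These changes take place next to punctures and do not alter $\beta_*$.

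By \eqref{undo} and the surjectivity of $\lambda$, the automorphism $\alpha\hat\beta_*$ of $\Pi$ induces the identity on $\Gamma$. It therefore sends each $w\in\Pi$ to some $wf^k$. It also preserves $\lk$, and $\lk(f)\neq0$, so $k=0$. Hence $\alpha=\hat\beta_*^{-1}$.
\end{proof}

\subsection{The decomposition theorem}

We state the result with the indexing of \cite{QW}. Consider the pairs of conjugacy classes of $G$ that have the form $([\rho_0(x)],[\rho_0(y)])$ for some basis vector $[\rho_0]$ of $V_G(\mbbS^3\setminus L;(g,h))$. For each pair choose any such $\rho_0$, put $x_0=\rho_0(x)$ and $y_0=\rho_0(y)$, and choose any $a_{i,0}\in G$ with
$$a_{i,0}\,(g,h)\,a_{i,0}^{-1}=(\rho_0(m_i),\rho_0(f)).$$

\begin{mythm}[{cf.\ \cite[Thm.~2]{QW}}]\label{main}
Let $n,p,q,u,v$ be positive integers with $pv-qu=1$, and let $g,h$ be commuting elements of a finite group $G$. Label each component of $TL_{(p,q)^n}$ by the pure flux $(g,h)$. Then the $(3+1)$-DW representation of $\mcM(TL_{(p,q)^n}\subset\mbbS^3)$ is a direct sum of subrepresentations
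\begin{multline*}
V_G(\mbbS^3\setminus TL_{(p,q)^n};(g,h))\\
\cong\bigoplus_{[x_0],[y_0]}V_{C_G(y_0^q)}\bigl(K_{u,v}\setminus\{b_i\}_{i=1}^n;(a_{i,0}ga_{i,0}^{-1},x_0,y_0)\bigr).
\end{multline*}
Through \eqref{lift}, the group $\mcB(A;P)$ acts on each summand by its $(2+1)$-DW representation. Every motion acts on all the summands as one and the same braid. In particular the two groups have the same image on each summand and on the sum.
\end{mythm}

\begin{proof}
The action of a motion depends only on its outer automorphism of $\Pi$. So Props.~\ref{split} and~\ref{braid} give all the assertions for the decomposition \eqref{sum}, and only the indexing has to be compared.

An element of $G$ that conjugates one $p$-th root of $h$ to another commutes with $h$, and likewise for $q$-th roots. Hence the nonzero summands of \eqref{sum} correspond bijectively to the pairs $([x_0],[y_0])$ of classes of $G$.

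For such a pair put $a=a_{1,0}$. Then $x_0^p=y_0^q=aha^{-1}$ and $a^{-1}a_{i,0}\in C$ for all $i$. The map $z\mapsto a^{-1}za$ therefore carries $C_G(y_0^q)$ onto $C$, each $a_{i,0}ga_{i,0}^{-1}$ to a $C$-conjugate of $g$, and $x_0,y_0$ to elements $\xi,\eta$ with $\xi^p=\eta^q=h$. Composing with this map identifies the displayed summand with $V_C(K\setminus P;(g,\xi,\eta))$, and commutes with the braid action, which is by precomposition.
\end{proof}

The complex $K_{u,v}$ is in general not a surface, but it can be replaced by one. If $z\sim_C\xi$, then $z=h^v(z^u)^{-q}$, and if $z\sim_C\eta$, then $z=h^{-u}(z^{-v})^{-p}$. So $z\mapsto z^u$ and $z\mapsto z^{-v}$ are bijections from the classes of $\xi$ and $\eta$ in $C$ onto those of $\xi^u$ and $\eta^{-v}$. By Lemma~\ref{groups}, restriction to $\Sigma$ is then an isomorphism of braid group representations
$$V_C(K\setminus P;(g,\xi,\eta))\cong V_C(\Sigma;(g,\xi^u,\eta^{-v})),$$
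where the right side is the ordinary $(2+1)$-DW space of the punctured annulus with $m_i,c_1,c_2$ labeled by $g,\xi^u,\eta^{-v}$.

\end{document}
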